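\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Sharp maximal estimates for Weyl sums on square and irrational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for every moment of the maximal quadratic Weyl sum on the square torus $\T^d$, together with a limit law. This settles the endpoint in the maximal estimate of Miao, Yuan and Zhao and gives the exact logarithmic factor. We then determine, for all $d$ and $p$, the best exponent valid on every rectangular torus. For $d\ge3$ and small $p$ it is strictly larger than on the square torus. On a generic rectangular torus the sharp $L^2$ loss is $N^{1/3+o(1)}$ in every dimension $d\ge2$. In dimension two, the exponents of the square torus are valid on every flat torus.
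\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{105mm}
{\small {\bf Key Words:} Weyl sums; maximal estimate; irrational torus; limit distribution; geometry of numbers.\\
{\bf AMS Classification:} 42B25, 11L15, 35Q41.}
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns the maximal estimate
\begin{equation}\label{general}
\Big\|\sup_{0<t<1}|u(x,t)|\Big\|_{L^p(\T^d)}\lesssim N^s\|a\|_{\ell^2},
\qquad u(x,t)=\sum_{n\in[1,N]^d}a_n\,e(n\cdot x+tQ(n)),
\end{equation}
where $e(z)=e^{2\pi iz}$ and $Q$ is a positive definite quadratic form. Up to a linear change of variables, $u$ solves the free Schr\"odinger equation on a flat torus. The torus is square if $Q(n)=|n|^2$, and rectangular if $Q$ is diagonal.

Estimates of this kind go back to Carleson's problem on pointwise convergence \cite{Car}. On $\R^d$ the critical regularity is $\frac{d}{2(d+1)}$; for $d\ge2$ this is due to Bourgain \cite{Bou}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}. On the square torus, Moyua--Vega \cite{MV} and Compaan--Luc\`a--Staffilani \cite{CLS} proved \eqref{general} for $p=2$ and $s>\frac d{d+2}$. For $d\ge2$, Cen--Gao--Zhang \cite{CGZ} and Gottlieb Fenves--Tan \cite{FT} recently showed that this threshold cannot be lowered for general coefficients.

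The Weyl sums, where $a_n=1$, behave differently. For $\beta\in[1,2]^d$ write
\[
S_N(x,t)=\sum_{n=1}^Ne(nx+n^2t),\qquad
M_{N,\beta}(x)=\sup_{0<t<1}\prod_{j=1}^d|S_N(x_j,\beta_jt)|,
\]
and let $M_N=M_{N,(1,\dots,1)}$. Put
\[
p_d=\frac{2(d+1)}d,\qquad \cA_N=N^{\frac d2+\frac d{2(d+1)}}.
\]
For $d=1$, Barron \cite{Bar} proved $\|M_N\|_4\lesssim_\eps N^{3/4+\eps}$, and Baker \cite{Bak} found the order of magnitude of $\|M_N\|_p$ for all $p\ge1$. For $d\ge2$, the main theorem of Miao, Yuan and Zhao \cite[Theorem 1.1]{MYZ} is
\begin{equation}\label{MYZ}
\|M_N\|_{p}\lesssim_\eps N^\eps\big(\cA_N+N^{d-\frac dp}\big).
\end{equation}
In an appendix to that paper, Barron lowered the loss at $p=p_d$ to $(\log N)^{d/p_d}$. Sums of higher degree are studied in \cite{CMYZ}.

Our first result replaces \eqref{MYZ} by an asymptotic formula. Let
\[
J(y,s)=\int_0^1e(y\xi+s\xi^2)\,d\xi,\qquad
F(y_1,\dots,y_d)=\sup_{s\in\R}\prod_{j=1}^d|J(y_j,s)|.
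\]

\begin{thm}\label{thm:square}
Let $d\ge1$ and $0<p<\infty$. There is a constant $0<C_p<\infty$ such that, as $N\to\infty$,
\[
\int_{\T^d}M_N^p\,dx=(C_p+o(1))\times
\begin{cases}
\cA_N^p,&p<p_d,\\
N^{d+2}\log N,&p=p_d,\\
N^{dp-d},&p>p_d.
\end{cases}
\]
For $p\ge p_d$ the constant is
\[
C_p=\int_{\R^d}F^p\,dy\times
\begin{cases}
\dfrac{3d}{2(d+1)\zeta(d+1)},&p=p_d,\\[3mm]
\big(2-2^{d-\frac{dp}2}\big)\dfrac{\zeta(\frac{dp}2-d)}{\zeta(\frac{dp}2)},&p>p_d.
\end{cases}
\]
Moreover, $M_N/\cA_N$ converges in distribution to the function $\Phi$ defined in \eqref{Phi} on a space of lattices, and $C_p$ is the $p$-th moment of $\Phi$ when $p<p_d$.
\end{thm}

Thus \eqref{MYZ} holds with no loss for $p\ne p_d$, and the exact loss at $p_d$ is $(\log N)^{1/p_d}$. Like Barron's appendix, the proof starts from Vaughan's approximation to $S_N$. We use it to write $M_N$, up to a smaller error, as a function of a lattice in $\R^{d+1}$. For limit laws of Weyl sums without the supremum, also proved by equidistribution, see Marklof \cite{Mar}.

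Next we ask what becomes of \eqref{MYZ} when the side lengths are arbitrary. For generic $\beta$, the bound $N^{\frac d2+\frac12+\eps}$ in $L^2$ was obtained in \cite[Theorem 1.6]{MYZ} from a kernel estimate of Deng, Germain and Guth \cite{DGG}. Define
\[
s(k,l)=\frac k{k+1}\cdot\frac{l+1}{l+2},\qquad
\sigma_d=s\big(\lceil\tfrac d2\rceil,\lfloor\tfrac d2\rfloor\big)=
\begin{cases}
\frac d{d+4},&d\text{ even},\\[1mm]
\big(\frac{d+1}{d+3}\big)^2,&d\text{ odd}.
\end{cases}
\]

\begin{thm}\label{thm:all}
Let $d\ge2$, $0<p<\infty$ and $\eps>0$. Uniformly for all $\beta\in[1,2]^d$,
\[
\|M_{N,\beta}\|_p\lesssim_\eps N^{\frac d2+\max(\sigma_d,\frac d2-\frac dp)+\eps}.
\]
There is a fixed $\beta$ for which the exponent cannot be lowered for any $p$.
\end{thm}

The sharpness is a special case of the next theorem, in which only the two largest multiplicities of the side lengths matter.

\begin{thm}\label{thm:ae}
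Let $d=d_1+\dots+d_m$ with $m\ge2$ and $d_1\ge\dots\ge d_m\ge1$. For $\gamma\in[1,2]^m$, let $\beta(\gamma)$ consist of $d_1$ copies of $\gamma_1$, then $d_2$ copies of $\gamma_2$, and so on. For almost every $\gamma$ and every $0<p<\infty$,
\[
\|M_{N,\beta(\gamma)}\|_p=N^{\frac d2+\max(s(d_1,d_2),\frac d2-\frac dp)+o(1)}\qquad(N\to\infty).
\]
\end{thm}

\begin{remark}
(i) The square torus has exponent $s(d,0)=\frac d{2(d+1)}$, which is less than $\sigma_d$ for $d\ge3$. So \eqref{MYZ} fails on some rectangular tori. For instance, $n_1^2+n_2^2+\omega n_3^2$ has exponent $\frac49$ instead of $\frac38$ for almost every $\omega\in[1,2]$.

(ii) Taking $m=d$ improves the generic exponent $\frac12$ of \cite{MYZ} to the sharp value $s(1,1)=\frac13$. Also, $\sigma_d\le\frac12$ exactly when $d\le4$. In \cite{MYZ} the sum runs over $[-N,N]^d$ and $\beta_1=1$. Our upper bounds cover that setting: they use only \eqref{weyl}, which the symmetric sum also satisfies, and one reaches $\beta_1=1$ by rescaling $t$ and using Fubini's theorem.
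\end{remark}

The upper bound in Theorem \ref{thm:all} rests on a dichotomy for each pair of coordinates. Either the rational approximations to $\beta_it$ and $\beta_jt$ always have the same ratio, so that few denominators occur, or they occur together no more often than if they were independent. In the plane a similar dichotomy holds for non-diagonal forms.

\begin{thm}\label{thm:flat}
For every positive definite real quadratic form $Q$ on $\R^2$,
\[
\Big\|\sup_{0<t<1}\Big|\sum_{n\in[1,N]^2}e(n\cdot x+tQ(n))\Big|\Big\|_{L^p(\T^2)}
\lesssim_{Q,\eps}N^{\max(\frac43,2-\frac2p)+\eps},\qquad 0<p<\infty.
\]
\end{thm}

We do not know whether Theorem \ref{thm:all} extends to non-diagonal forms when $d\ge3$.

\subsection{Large values}
The next result removes the factor $(\log N)^{d-1}$ from \cite[Proposition A.4]{MYZ} and shows that what remains is optimal.

\begin{prop}\label{prop:level}
For all $\lambda>0$ we have $|\{M_N>\lambda\}|\lesssim N^{d+2}\lambda^{-p_d}$. The reverse inequality holds for large $N$ and $\cA_N\le\lambda\le cN^d$, where $c=c(d)>0$.
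\end{prop}

\subsection{Notation}
Implicit constants may depend on $d$ and $p$, on $\gamma$ in Theorem \ref{thm:ae}, and on $Q$ in Theorem \ref{thm:flat}. By $X\sim Y$ we mean $X\lesssim Y\lesssim X$, and by $X\lessapprox Y$ that $X\lesssim_\eps N^\eps Y$ for every $\eps>0$. The distance from $x$ to $\Z$ is $\|x\|$. We always take $N$ large. We often use that a nonzero integer of size $N^{O(1)}$ has $\lessapprox1$ divisors.

Theorem \ref{thm:square} and Proposition \ref{prop:level} are proved in Section \ref{sec:square}. Section \ref{sec:upper} contains the upper bounds on rectangular tori, Section \ref{sec:flat} the proof of Theorem \ref{thm:flat}, and Section \ref{sec:lower} the lower bounds.

\section{Proof of Theorem \ref{thm:square} and Proposition \ref{prop:level}}\label{sec:square}

\subsection{Preliminaries}
For integers $q,b$ let
\[
\rho(q,b)=\begin{cases}1,&q\text{ odd},\\ \sqrt2,&q\text{ even and }b\equiv q/2\pmod2,\\0,&\text{otherwise}.\end{cases}
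\]
For $b\in\Z^d$ put $\rho(q,b)=\prod_j\rho(q,b_j)$. We recall from \cite[Theorem 7.3]{V1} that
\begin{equation}\label{J}
|J(y,s)|\lesssim(1+|y|+|s|)^{-1/2}.
\end{equation}
Hence $F\lesssim G_0$, where $G_0(y)=\prod_j(1+|y_j|)^{-1/2}$ lies in $L^p(\R^d)$ for every $p>2$. Also $F$ is Lipschitz and $F\le F(0)=1$.

\begin{lemma}[Vaughan]\label{lem:V}
Let $(a,q)=1$, $1\le q\le N$, $|qt-a|\le1/N$ and $|qx-b|\le1/2$, where $b\in\Z$. Then
\begin{equation}\label{asym}
|S_N(x,t)|=Nq^{-\frac12}\rho(q,b)\big|J\big(N(x-\tfrac bq),N^2(t-\tfrac aq)\big)\big|+O(N^{\frac12}),
\end{equation}
and
\begin{equation}\label{weyl}
|S_N(x,t)|^2\lesssim\frac{N^2}{q+N\|qx\|+N^2|qt-a|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G=\sum_{r=1}^qe((ar^2+br)/q)$. By \cite[Theorem 8]{V2}, quoted as \cite[Lemma A.3]{MYZ},
\[
S_N(x,t)=\tfrac Nq\,\mathcal G\,J\big(N(x-\tfrac bq),N^2(t-\tfrac aq)\big)+O\big(q^{\frac12}+N|qt-a|^{\frac12}\big).
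\]
Squaring out gives $|\mathcal G|^2=q$ for odd $q$ and $|\mathcal G|^2=q(1+(-1)^{b+q/2})$ for even $q$. This proves \eqref{asym}. Then \eqref{weyl} follows from \eqref{J}, since the denominator in \eqref{weyl} is at most $3N$.
\end{proof}

By Dirichlet's theorem, such a pair $a,q$ exists for every $t$. Let $T=N^{d/(d+1)}$, so that $\cA_N=N^dT^{-d/2}$ and $\cA_N^{p_d}=N^{d+2}$. For a Borel function $G\ge0$ on $\R^d$ and $0<U\le\infty$, define
\[
G^*_U(x)=\sup_{1\le q\le UT,\ b\in\Z^d}(q/T)^{-d/2}G\big(N(x-b/q)\big).
\]

\begin{lemma}\label{lem:cover}
For $\eta>0$,
\[
|\{x\in\T^d:G_U^*(x)>\eta\}|\le\int_{\R^d}\min\big(U^{d+1},(G(y)/\eta)^{p_d}\big)\,dy.
\]
\end{lemma}

\begin{proof}
A fixed $q$ contributes measure at most $(q/N)^d|\{y:q<T(G(y)/\eta)^{2/d}\}|$. Sum over $q$ inside the integral in $y$, using $\sum_{q\le Y}q^d\le Y^{d+1}$ and $T^{d+1}=N^d$.
\end{proof}

Consider the majorant
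\[
B_d(x)=\sup_{q\ge1}\prod_{j=1}^dN(q+N\|qx_j\|)^{-1/2}=\cA_N(G_0)^*_\infty(x).
\]
Lemma \ref{lem:cover} gives $|\{B_d>\lambda\}|\lesssim N^{d+2}\lambda^{-p_d}$. By \eqref{weyl} we have $M_N\lesssim B_d$, which proves the upper bound in Proposition \ref{prop:level}. Since $B_d\le N^d$, we also get
\begin{equation}\label{Bd}
\|B_d\|_p\lessapprox N^{\frac d2}\big(N^{\frac d{2(d+1)}}+N^{d(\frac12-\frac1p)}\big).
\end{equation}

\subsection{A model for the maximal function}
Define
\[
\Phi_N(x)=\sup_{q\ge1,\ b\in\Z^d}\rho(q,b)(q/T)^{-d/2}F\big(N(x-b/q)\big).
\]

\begin{lemma}\label{lem:model}
For $0<p<\infty$ we have $\|M_N-\cA_N\Phi_N\|_p=o(\cA_N+N^{d-d/p})$.
\end{lemma}

\begin{proof}
Let $\mathcal E(x)=N^{1/2}\sum_jB_{d-1}(\hat x_j)$, where $\hat x_j$ is $x$ without its $j$-th coordinate and $B_0=1$. By \eqref{Bd} in dimension $d-1$, it suffices to show $|M_N-\cA_N\Phi_N|\lesssim\mathcal E$.

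The quantity $\cA_N\Phi_N(x)$ is the supremum of $\prod_jV_j$ over all triples $(q,b,s)$, where
\[
V_j=Nq^{-\frac12}\rho(q,b_j)\big|J(N(x_j-b_j/q),s)\big|\lesssim N\big(q+N|qx_j-b_j|+q|s|\big)^{-\frac12}.
\]
Call a triple admissible if $q\le N$, $q|s|\le N$ and $|qx_j-b_j|\le1/2$ for all $j$. For any other triple some $V_j$ is $O(N^{1/2})$, so $\prod_jV_j\lesssim\mathcal E(x)$.

By periodicity and continuity, $M_N$ is a supremum over all $t\in\R$. Every $t$ equals $a/q+s/N^2$ for some admissible triple and some $a$ coprime to $q$. Conversely, every admissible triple arises in this way, with $a=1$. For such $t$, applying \eqref{asym} to one factor at a time gives
$\prod_j|S_N(x_j,t)|=\prod_jV_j+O(\mathcal E(x))$.
\end{proof}

It therefore suffices to prove Theorem \ref{thm:square} with $\cA_N\Phi_N$ in place of $M_N$.

\subsection{The limit law and the case $p<p_d$}
Let $\Gamma\subset SL_{d+1}(\Z)$ be the principal congruence subgroup of level $4$. Give $\Omega=SL_{d+1}(\R)/\Gamma$ its invariant probability measure. On $\R\times\R^d$ put $f(u,v)=u^{-d/2}F(v/u)$ for $u>0$, and $f(u,v)=0$ for $u\le0$. Since $\rho(m)$ depends only on $m$ modulo $4$, the function
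\begin{equation}\label{Phi}
\Phi(g\Gamma)=\sup_{m\in\Z^{d+1}}\rho(m)f(gm)
\end{equation}
is well defined on $\Omega$. As $T^{1+1/d}=N$ and $\rho(q,-b)=\rho(q,b)$, we have
\[
\Phi_N(x)=\Phi(g_{N,x}\Gamma),\qquad
g_{N,x}=\begin{pmatrix}T^{-1}&0\\0&T^{1/d}I_d\end{pmatrix}\begin{pmatrix}1&0\\x&I_d\end{pmatrix}.
\]
We use the equidistribution of expanding horospheres (see \cite[Proposition 2.2.1]{KM} or \cite[Section 5]{MS}): for every bounded continuous $\psi$ on $\Omega$,
\begin{equation}\label{equi}
\lim_{N\to\infty}\int_{[0,1]^d}\psi(g_{N,x}\Gamma)\,dx=\int_\Omega\psi.
\end{equation}

For $R=1,2,\dots$ choose an increasing sequence of continuous functions $0\le\chi_R\le1$, compactly supported in $\{u>0\}$ and equal to $1$ where $1/R\le u\le R$ and $|v|\le Ru$. Define $\Phi^R$ by \eqref{Phi} with $\chi_Rf$ in place of $f$. Locally only finitely many $m$ contribute, so $\Phi^R$ is continuous. It is also bounded, and $\Phi^R\uparrow\Phi$. Furthermore,
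\[
0\le\Phi_N(x)-\Phi^R(g_{N,x}\Gamma)\le2^{d/2}\max\big\{R^{-d/2},\ F^*_{1/R}(x),\ (F1_{|y|>R})^*_\infty(x)\big\}.
\]
By Lemma \ref{lem:cover} and dominated convergence, the right side tends to $0$ in measure as $R\to\infty$, uniformly in $N$.

Lemma \ref{lem:cover} also shows that $\Phi_N\le2^{d/2}F^*_\infty$ is bounded in $L^p$, uniformly in $N$, for each $p<p_d$. By \eqref{equi} and monotone convergence, $\Phi\in L^p(\Omega)$ for these $p$. Now \eqref{equi} shows that $\Phi^R(g_{N,x}\Gamma)\to\Phi^R$ in distribution for each $R$. Letting $R\to\infty$ gives $\Phi_N\to\Phi$ in distribution. For $p<p_d$ the functions $\Phi_N^p$ are uniformly integrable, so $\int\Phi_N^p\to\int_\Omega\Phi^p$. The limit is positive, because $\Phi^1$ is continuous and $\Phi^1(\Gamma)\ge f(1,0)=1$.

\subsection{The case $p\ge p_d$}
Put $z=dp/2\ge d+1$. Write each rational point as $b/q$ with $\gcd(q,b_1,\dots,b_d)=1$, and set $\kappa(q,b)=\sup_{k\ge1}k^{-d/2}\rho(kq,kb)$. Then
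\begin{equation}\label{prim}
\cA_N\Phi_N(x)=N^d\sup_{b/q}\kappa(q,b)q^{-d/2}F\big(N(x-b/q)\big).
\end{equation}
The terms with $k\ge2$ in $\kappa$ are at most $1$. The value $1$ is attained at $k=1$ if $q$ is odd, and at $k=2$ if $q$ is even. It follows that $\kappa(q,b)=2^{d/2}$ if $q\equiv2\pmod4$ and all $b_j$ are odd, and $\kappa(q,b)=1$ otherwise.

The number of points of $\T^d$ with exact denominator $q$ is $\varphi_d(q)=\sum_{k\mid q}\mu(k)(q/k)^d$. Thus
\[
\mathfrak S:=\sum_{b/q\in\T^d,\ q\le T}\frac{\kappa(q,b)^p}{q^z}
=\sum_{q\le T}\frac{\varphi_d(q)}{q^z}+(1-2^{-z})\sum_{q\le T/2,\ q\text{ odd}}\frac{\varphi_d(q)}{q^z}.
\]
Inserting the formula for $\varphi_d$, we find
\begin{equation}\label{series}
\mathfrak S=\begin{cases}
\dfrac{3\log T}{2\zeta(d+1)}+O(1),&z=d+1,\\[3mm]
(2-2^{d-z})\dfrac{\zeta(z-d)}{\zeta(z)}+o(1),&z>d+1.
\end{cases}
\end{equation}
The terms with $q>T$ in \eqref{prim} are at most $2^{d/2}\cA_N$. Summing the $p$-th powers of the others gives
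\begin{equation}\label{momup}
\int_{\T^d}(\cA_N\Phi_N)^p\le N^{dp-d}\,\mathfrak S\int_{\R^d}F^p+2^z\cA_N^p,
\end{equation}
and $\cA_N^p=o(N^{dp-d}\mathfrak S)$ in both cases.

For the lower bound fix $R\ge1$. Call $b/q$ \emph{crowded} if there is another rational point $b'/q'$ with $q'\le q$ and $|b/q-b'/q'|_\infty\le2R/N$. In that case $c=q'b-qb'$ is nonzero, is divisible by $g=(q,q')$, and satisfies $|c|_\infty\le2Rq^2/N$. Given $q$ and $q'$, there are $O((Rq^2/(Ng))^d)$ such vectors $c$, and each allows at most $g^d$ residues $b$ modulo $q$. Summing over $q'$,
\begin{equation}\label{crowd}
\#\{\text{crowded points of $\T^d$ with denominator }q\}\lesssim R^dq^d(q/T)^{d+1}.
\end{equation}
So the crowded points contribute $O_R(1)$ to $\mathfrak S$ if $z=d+1$, and $o(1)$ if $z>d+1$. The cubes $b/q+[-R/N,R/N]^d$ around the remaining points are disjoint. Hence
\[
\int_{\T^d}(\cA_N\Phi_N)^p\ge(1-o(1))N^{dp-d}\,\mathfrak S\int_{[-R,R]^d}F^p.
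\]
Since $R$ is arbitrary, this matches \eqref{momup}. With \eqref{series} and $\log T=\frac d{d+1}\log N$, Theorem \ref{thm:square} follows.

\subsection{The lower bound in Proposition \ref{prop:level}}
Let $q\le T$ and $|x-b/q|_\infty\le1/(100N)$. Choose $k\in\{1,2\}$ with $\rho(kq,kb)\ne0$. Then \eqref{asym} at $t=1/(kq)$ gives $M_N(x)\ge c_1N^dq^{-d/2}$. Take $c<c_1$ small and $Y=(cN^d/\lambda)^{2/d}$, so that $1\le Y\le c^{2/d}T$. There are $\gtrsim Y^{d+1}$ rational points with $q\le Y$. By \eqref{crowd} with $R=1$, at most half of them are crowded. Therefore $|\{M_N>\lambda\}|\gtrsim Y^{d+1}N^{-d}\sim N^{d+2}\lambda^{-p_d}$. \qed

\section{Proof of the upper bounds in Theorem \ref{thm:all} and Theorem \ref{thm:ae}}\label{sec:upper}

\subsection{Preliminaries}
A \emph{type} is a family of numbers $h_j,R_j\in\{1,2,4,\dots\}$, $1\le j\le d$, with $h_jR_j\le N$. There are $O((\log N)^{2d})$ types. Given a type, put $H=\prod_jh_j\le N^d$. Let $\cQ$ be the set of $d$-tuples of reduced fractions $a_j/q_j$ such that
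\begin{itemize}
\item $a_j\ge1$ and $R_j\le q_j<2R_j$ for all $j$;
\item $a_i/q_i=a_j/q_j$ whenever $\beta_i=\beta_j$;
\item there is a $t\in(0,1)$ with
\begin{equation}\label{time}
|q_j\beta_jt-a_j|\le\frac1{Nh_j}\quad\text{for all }j.
\end{equation}
\end{itemize}
Note that $a_j\le2q_j$. Define
\[
E=\bigcup_{(a_j/q_j)\in\cQ}\{x\in\T^d:\|q_jx_j\|\le1/h_j\text{ for all }j\}.
\]
Each set in this union depends only on the denominators and has measure $O(1/H)$.

\begin{lemma}\label{lem:red}
We have $\|M_{N,\beta}\|_p\lessapprox N^{\frac d2}\big(1+N^{\frac d2-\frac dp}+\max H^{\frac12}|E|^{\frac1p}\big)$, where the maximum is over all types.
\end{lemma}

\begin{proof}
Given $(x,t)$, choose $a_j/q_j$ for $\beta_jt$ as in Lemma \ref{lem:V}, making the same choice for equal $\beta_j$.

If $t\le1/N$, then either $a_j=0$ and $q_j=1$, or $a_j\ge1$ and $q_j\ge N/4$. In both cases \eqref{weyl} gives $|S_N(x_j,\beta_jt)|\lesssim N(1+N\|x_j\|)^{-1/2}$. The product of these bounds has $L^p$ norm $\lessapprox N^{d/2}+N^{d-d/p}$.

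If $t>1/N$, then all $a_j\ge1$. Let $h_j$ be the largest power of two for which $h_jq_j\le N$, $h_j\|q_jx_j\|\le1$ and the $j$-th inequality in \eqref{time} hold. By maximality and \eqref{weyl}, $|S_N(x_j,\beta_jt)|^2\lesssim Nh_j$. The product is therefore $O(N^{d/2}H^{1/2})$, and $x$ lies in the set $E$ of the resulting type.
\end{proof}

The next lemma converts bounds for $|E|$ into exponents.

\begin{lemma}\label{lem:num}
The estimate $H^{1/2}|E|^{1/p}\lessapprox N^s+N^{\frac d2-\frac dp}$ holds in each of the following cases.
\begin{enumerate}
\item[(i)] $|E|\lessapprox N^\alpha H^{-1-\alpha/k}$ with $\alpha>0$, $0<k\le d$, and $s=\frac{\alpha k}{2(\alpha+k)}$.
\item[(ii)] $H=H_1H_2$, $1\le l\le k\le d$, $s=s(k,l)$, and
\[
|E|\lessapprox NH_1^{-1-1/k},\qquad|E|\lessapprox N^2H_1^{-1-2/k}H_2^{-1-2/l}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p_0=2(1+\alpha/k)$. If $p\le p_0$, then $H^{1/2}|E|^{1/p}\le H^{1/2}|E|^{1/p_0}\lessapprox N^s$. If $p>p_0$, the bound $N^{\alpha/p}H^{(1-p_0/p)/2}$ increases with $H$. At $H=N^d$ it is at most $N^{d/2-d/p}$, because $k\le d$.

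(ii) Let $\theta=(1+\frac1k)/(1+\frac2l-\frac1k)\in(0,1]$, so that $\theta(1+\frac2l)=1+\frac{1+\theta}k$. The geometric mean of the two bounds, with weights $1-\theta$ and $\theta$, is the hypothesis of (i) with $\alpha=1+\theta$. The resulting exponent is $\frac{1+\theta}{2\theta(1+2/l)}=s(k,l)$.
\end{proof}

We need two counting facts. The first is that
\begin{equation}\label{short}
\text{the times in an interval of length $N^{-2}$ produce $O(1)$ elements of $\cQ$.}
\end{equation}
Indeed, \eqref{time} then confines $a_j/q_j$ to an interval of length $4R_j^{-2}$, and these fractions are $(2R_j)^{-2}$-separated. The second follows from Blichfeldt's inequality \cite{Bli}, since a sublattice of $\Z^n$ has covolume at least $1$.

\begin{lemma}\label{lem:Bl}
Let $\mathcal K\subset\R^n$ be a symmetric convex body whose integer points span a subspace $V$ of dimension $r\ge1$. Then $\#(\mathcal K\cap\Z^n)\lesssim_n\operatorname{vol}_r(\mathcal K\cap V)$.
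\end{lemma}

\subsection{Arbitrary side lengths}
Fix $\beta$ and a type with $\cQ\ne\emptyset$. Call two indices $i,j$ \emph{linked} if the ratio $(a_i/q_i)/(a_j/q_j)$ takes only one value on $\cQ$. This is an equivalence relation. Eliminating $t$ through this ratio is a device also used in \cite{DGG}, there together with a Diophantine condition on $\beta$.

\begin{lemma}\label{lem:dich}
\textup{(i)} If $C$ is an equivalence class and $i\in C$, then $|E|\lessapprox Nh_i^{-1}\prod_{j\in C}h_j^{-1}$.

\textup{(ii)} If $i$ and $j$ are not linked, then $|E|\lessapprox N^2(h_ih_j)^{-2}H^{-1}$.
\end{lemma}

\begin{proof}
(i) For $j\in C$ we have $a_j/q_j=ua_i/(vq_i)$ throughout $\cQ$, with fixed positive integers $u,v\lesssim N^2$. So $q_j$ divides $vq_i$. There are at most $N/h_i$ values of $q_i$, and hence $\lessapprox N/h_i$ tuples $(q_j)_{j\in C}$. Each confines $(x_j)_{j\in C}$ to a set of measure $O(\prod_{j\in C}h_j^{-1})$.

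(ii) Put $\delta_i=(Nh_iR_i)^{-1}\ge N^{-2}$, and similarly for $j$. By \eqref{time}, $t$ is within $\delta_i$ of $a_i/(\beta_iq_i)$ and within $\delta_j$ of $a_j/(\beta_jq_j)$. Thus the integer point $(m,n)=(a_iq_j,a_jq_i)$ lies in the parallelogram
\[
|m|\le8R_iR_j,\qquad|m/\beta_i-n/\beta_j|\le4R_iR_j(\delta_i+\delta_j).
\]
As $i$ and $j$ are not linked, this parallelogram contains two linearly independent integer points. By Lemma \ref{lem:Bl} it contains $O(R_i^2R_j^2(\delta_i+\delta_j))$ integer points.

Each point comes from $\lessapprox1$ quadruples $(a_i,q_i,a_j,q_j)$. Each quadruple confines $t$ to an interval of length $2\min(\delta_i,\delta_j)$. By \eqref{short},
\[
\#\cQ\lessapprox R_i^2R_j^2(\delta_i+\delta_j)\,N^2\min(\delta_i,\delta_j)
\lesssim\frac{R_iR_j}{h_ih_j}\le\frac{N^2}{(h_ih_j)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:all}]
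Since $\log\frac x{x+1}$ is concave, $s(k,d-k)\le\sigma_d$ for all integers $1\le k\le d$. Also $\frac d{d+4}\le\sigma_d$, because $(d+4)(d+1)^2=d(d+3)^2+4$.

Let $h_i$ be the largest of $h_1,\dots,h_d$, let $C$ be the class of $i$, and let $k=\#C$. If $k=d$, then $|E|\lessapprox NH^{-1-1/d}$ by Lemma \ref{lem:dich}(i). Lemma \ref{lem:num}(i) applies with $s=s(d,0)$.

If $k<d$, let $h_j$ be the largest with $j\notin C$. Put $H_1=\prod_{\nu\in C}h_\nu\le h_i^k$ and $H_2=H/H_1\le h_j^{d-k}$. When $k\ge d/2$, Lemma \ref{lem:dich} gives both hypotheses of Lemma \ref{lem:num}(ii) with $l=d-k$. When $k<d/2$, we have $H\le(h_ih_j)^{d/2}$ because $h_j\le h_i$. So $|E|\lessapprox N^2H^{-1-4/d}$, and Lemma \ref{lem:num}(i) applies with $s=\frac d{d+4}$.

In every case $s\le\sigma_d$, and no constant depends on $\beta$. Lemma \ref{lem:red} finishes the proof.
\end{proof}

\subsection{Generic side lengths}
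Let $\beta=\beta(\gamma)$, let $C_1,\dots,C_m$ be the corresponding blocks of indices, and put $h_\nu^*=\max_{j\in C_\nu}h_j$. Suppose first that $N$ is a power of two. Round the time in \eqref{time} up to a multiple of $N^{-2}$. By \eqref{short}, $\#\cQ\lesssim Y(\gamma)$, where $Y(\gamma)$ counts the $t\in N^{-2}\Z\cap(0,1]$ such that, for each $\nu$,
\[
|q\gamma_\nu t-a|\le\frac5{Nh_\nu^*}\quad\text{for some }a\ge1\text{ and }1\le q\le\frac{2N}{h_\nu^*}.
\]
Fix $t$ and $\nu$. For each $q$ this inequality forces $1\le a\le4qt$, and each $a$ confines $\gamma_\nu$ to an interval of length $10/(Nh_\nu^*qt)$. So the admissible $\gamma_\nu$ have measure at most $80(h_\nu^*)^{-2}$. Therefore $\int Y\,d\gamma\lesssim N^2\prod_\nu(h_\nu^*)^{-2}$.

By Markov's inequality and the Borel--Cantelli lemma, almost every $\gamma$ satisfies
\begin{equation}\label{generic}
\#\cQ\lessapprox N^2\prod_{\nu=1}^m(h_\nu^*)^{-2}
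\end{equation}
for all types and all powers of two $N$. This extends to all $N$, since rounding $N$ down to a power of two keeps the same types and can only enlarge $\cQ$.

Put $H_1=\prod_{j\in C_1}h_j\le(h_1^*)^{d_1}$ and $H_2=H/H_1\le\prod_{\nu\ge2}(h_\nu^*)^{d_2}$. The indices in $C_1$ share one denominator, which has at most $N/h_1^*$ values. Together with \eqref{generic}, this gives
\[
|E|\lesssim NH_1^{-1-1/d_1},\qquad|E|\lessapprox N^2H_1^{-1-2/d_1}H_2^{-1-2/d_2}.
\]
Lemmas \ref{lem:num}(ii) and \ref{lem:red} now yield the upper bound in Theorem \ref{thm:ae}. \qed

\section{Proof of Theorem \ref{thm:flat}}\label{sec:flat}

By H\"older's inequality and the trivial bound $N^2$, it is enough to treat $p=3$. Write $Q(n)=\frac12n\cdot An$ with $A$ symmetric, and let
\[
w(\xi)=e^{-\pi\xi\cdot A\xi/N^2},\qquad\Theta(x,t)=\sum_{n\in\Z^2}w(n)e(n\cdot x+tQ(n)).
\]
The Weyl sum is the convolution in $x$ of $\Theta$ with $\sum_{n\in[1,N]^2}w(n)^{-1}e(n\cdot x)$. By partial summation this kernel is $O(\prod_j\min(N,\|x_j\|^{-1}))$, so its $L^1$ norm is $O(\log^2N)$. It remains to prove
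\begin{equation}\label{goal}
\int_{\T^2}\sup_{0<t<1}|\Theta(x,t)|^3\,dx\lessapprox N^4.
\end{equation}

{\bf Step 1. Rational approximation.}
We bound $\Theta$ by means of a symplectic lattice, as in the work of G\"otze and Margulis \cite{GM}. Let
\[
\Lambda_t=\{(m/N,\,N(k-tAm)):m,k\in\Z^2\},
\]
with successive minima $1/N\le\lambda_1\le\dots\le\lambda_4$. The defining map preserves the form $m\cdot k'-m'\cdot k$, so $\Lambda_t$ is isometric to its dual. Mahler's transference theorem gives $\lambda_2\lambda_3\sim1$, and hence $\lambda_2\lesssim1\lesssim\lambda_3$.

Expand $|\Theta|^2$, use $w(n+m)w(n)=w(n+\frac m2)^2w(\frac m2)^2$, and apply Poisson summation in $n$. This gives
\[
|\Theta(x,t)|^2\lesssim N^2\sum_{v\in\Lambda_t}e^{-c|v|^2}\lesssim N^2\prod_{i=1}^4(1+\lambda_i^{-1})\lesssim\frac{N^2}{\lambda_1\lambda_2}.
\]
Times with $(\lambda_1\lambda_2)^{-1}\lesssim N^{2/3}$ are thus harmless. We may restrict to those with $H\le(\lambda_1\lambda_2)^{-1}<2H$ for one dyadic $H\in[N^{2/3},N^2]$.

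Let $(m_1,k_1)$ and $(m_2,k_2)$ realise $\lambda_1$ and $\lambda_2$. They form a basis for the integer points of the plane they span. The integer $m_1\cdot k_2-m_2\cdot k_1$ is $O(1/H)$, so it vanishes. Let $B$ have columns $m_1,m_2$, let $K$ have columns $k_1,k_2$, and put $D=\det B$ and $X=K\operatorname{adj}B$. From $|m_i|\le N\lambda_i$ and $|k_i-tAm_i|\le\lambda_i/N$ we get
\begin{equation}\label{plucker}
|D|\lesssim\frac{N^2}H,\qquad|X-tDA|\lesssim\frac1H,\qquad|\det(K-tAB)|\lesssim\frac1{N^2H}.
\end{equation}

We claim $D\ne0$. Otherwise \eqref{plucker} gives $X=0$. Then $\det K=0$ as well, since
$\det(K-tAB)=\det K-t\operatorname{tr}(X\operatorname{adj}A)+t^2D\det A$.
All $2\times2$ minors of the two independent vectors $(m_i,k_i)$ would vanish, which is impossible.

So $P=KB^{-1}=X/D$ is defined, and it is symmetric because $B^TK$ is. Let $\mathcal T$ be the set of our times with $D_0\le|D|<2D_0$, for one dyadic $1\le D_0\lesssim N^2/H$. Since $|\Theta|\lesssim NH^{1/2}$ on $\mathcal T$, \eqref{goal} will follow from
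\begin{equation}\label{L2}
\int_{\T^2}\sup_{t\in\mathcal T}|\Theta(x,t)|^2\,dx\lessapprox N^3H^{-1/2}.
\end{equation}

By \eqref{plucker}, $X$ is an integer point of the convex body
\[
\mathcal K=\{X\text{ symmetric}:\ |X|\le CD_0,\ \operatorname{dist}(X,\R A)\le C/H\}.
\]
As $A$ is definite and $H$ is large, each nonzero integer point $X\in\mathcal K$ has $0<|\det X|\lesssim N^4$. There are two cases.

{\bf Step 2. The integer points of $\mathcal K$ span at least a plane.}
By Lemma \ref{lem:Bl} there are $O(D_0/H)$ of them. If $X=0$ then $P=0$. Otherwise $D$ divides the nonzero integer $\det X=D\det K$. So there are $\lessapprox D_0/H$ matrices $P$.

For each $P$, the quadratic inequality $|\det(P-tA)|\lesssim(N^2HD_0)^{-1}$ confines $t$ to two intervals of length $O((N^2HD_0)^{-1/2})$, and $(N^2HD_0)^{-1/2}\gtrsim N^{-2}$. Hence the number of intervals of length $N^{-2}$ needed to cover $\mathcal T$ is
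\[
\lessapprox\frac{D_0}H\cdot\frac N{(HD_0)^{1/2}}\lesssim\frac{N^2}{H^2}\le NH^{-1/2}.
\]
On each such interval $I$ we have $\|\sup_I|\Theta|\|_2\lesssim N$, because $\|\Theta(\cdot,t)\|_2\lesssim N$ and $\|\partial_t\Theta(\cdot,t)\|_2\lesssim N^3$. This proves \eqref{L2}.

{\bf Step 3. The integer points of $\mathcal K$ lie on a line.}
They are then multiples of one primitive integer matrix $X_0$ with $0<|\det X_0|\lesssim N^4$; if $0$ is the only point, take $X_0=I_2$. Write $P=(a/q)X_0$ with $(a,q)=1$ and $q\ge1$. The lattice
\[
\cM=B\Z^2=\{m\in\Z^2:Pm\in\Z^2\}=\{m\in\Z^2:X_0m\equiv0\bmod q\}
\]
depends only on $q$. By the Smith normal form its index is $|D|=q^2/g$, where $g=(q,\det X_0)$. Thus $q=gq'$ with $g\mid\det X_0$ and $q'\le(2D_0)^{1/2}$. There are therefore $\lessapprox NH^{-1/2}$ values of $q$. It suffices to show that the times with a given $q$ contribute $\lessapprox N^2$ to \eqref{L2}.

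The function $\psi(n)=e(\frac12n\cdot Pn)$ is defined on the group $G=\Z^2/2\cM$ of order $4|D|$. Write $\psi(n)=\sum_yc_ye(-n\cdot y)$, where $y$ runs over the dual lattice $(2\cM)^*$ modulo $\Z^2$. Then
\[
|c_y|^2\le|G|^{-2}\sum_{m\in G}\Big|\sum_{n\in G}e(n\cdot Pm)\Big|=\frac4{|G|}=\frac1{|D|}.
\]
Poisson summation gives
\[
\Theta(x,t)=\sum_{y\in(2\cM)^*}c_y\,\mathcal I(x-y),\qquad
\mathcal I(z)=\int_{\R^2}w(\xi)e\big(\tfrac12\xi\cdot(tA-P)\xi+z\cdot\xi\big)\,d\xi.
\]

Choose a basis $f_1,f_2$ with $f_i\cdot Af_j=\delta_{ij}$ and $f_1\cdot X_0f_2=0$. It diagonalises every form $tA-P$ at once. Put $\tau_i=f_i\cdot(tA-P)f_i=O(1)$ and $r_i=(N^{-2}+N^2\tau_i^2)^{1/2}$. Evaluating the Gaussian integral,
\[
|\mathcal I(z)|\sim N(r_1r_2)^{-1/2}\exp\Big(-\pi\sum_i(z\cdot f_i)^2/r_i^2\Big).
\]
At the cost of a factor $O(\log^2N)$ we fix dyadic $W_i$ with $W_i/2<r_i\le W_i$. Then
\[
|\Theta(x,t)|\lesssim\frac{N\,\Psi(x)}{(|D|W_1W_2)^{1/2}},\qquad
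\Psi(x)=\sum_{y\in(2\cM)^*}\exp\Big(-\pi\sum_i\frac{((x-y)\cdot f_i)^2}{W_i^2}\Big),
\]
and $\Psi$ does not depend on $t$. Unfolding gives $\int_{\T^2}\Psi\sim|D|W_1W_2$.

Finally we check that $\Psi\lesssim1$. If $m=\mu_1f_1+\mu_2f_2$ is $m_1$ or $m_2$, then $\lambda_2\lesssim1$ gives $|\mu_i|/N\lesssim1$ and $N|\mu_i\tau_i|\lesssim1$, that is, $|\mu_i|W_i\lesssim1$. A nonzero $y\in(2\cM)^*$ has $|y\cdot m|\ge\frac12$ for one of these two vectors, so $\sum_i|y\cdot f_i|/W_i\gtrsim1$. The centres of the Gaussians in $\Psi$ are thus separated at their own scale, and $\Psi\lesssim1$. Hence $\int\Psi^2\lesssim|D|W_1W_2$, which gives the required bound. \qed

\section{Lower bounds on rectangular tori}\label{sec:lower}

We prove the lower bound in Theorem \ref{thm:ae}. The case $(d_1,d_2)=(\lceil d/2\rceil,\lfloor d/2\rfloor)$ then gives the sharpness in Theorem \ref{thm:all}.

Write $k=d_1$, $l=d_2$ and $s=s(k,l)$. Let $L$ be the power of two with $L/2<N\le L$, and put
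\[
P=L^{\frac k{k+1}},\qquad h=P^{\frac1{l+2}},\qquad R=L/h.
\]
Then $P\ge L^{1/2}$ and $R\ge L^{2/3}$. For a prime $r$ let $\cU_r=\{x\in\T:\|rx\|\le r/(100L)\}$. By \eqref{asym}, if $r\le2\max(P,R)$ is an odd prime and $1\le b<r$, then
\begin{equation}\label{major}
|S_N(x,t)|\gtrsim Nr^{-1/2}\qquad\text{for }x\in\cU_r,\quad|t-b/r|\le\frac1{100L^2}.
\end{equation}

\begin{lemma}\label{lem:union}
Let $L^{1/2}\le Y\le L$, and let $\mathcal P$ be a set of primes in $(Y,2Y]$. Then $\bigcup_{r\in\mathcal P}\cU_r^n\subset\T^n$ has measure $\gtrsim_n\min(1,\#\mathcal P\,(Y/L)^n)$.
\end{lemma}

\begin{proof}
We have $|\cU_r|\sim Y/L$. For $r\ne r'$ the differences $b/r-b'/r'$ run once through the multiples of $1/(rr')$ modulo $1$. So $|\cU_r\cap\cU_{r'}|\lesssim L^{-1}(1+Y^2/L)\lesssim(Y/L)^2$. Let $\sigma=\#\mathcal P\,(Y/L)^n$. The function $\sum_r1_{\cU_r^n}$ has integral $\sim\sigma$, and its square has integral $O(\sigma+\sigma^2)$. Apply the Cauchy--Schwarz inequality.
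\end{proof}

The next lemma shows that, for most $\omega$, the numbers $\omega a/q$ meet the major arcs of many different denominators. Its variance argument is modelled on Blomer, Bourgain, Radziwi\l\l{} and Rudnick \cite[Section 8]{BBRR}.

\begin{lemma}\label{lem:sample}
For each $\eps>0$ there is $c>0$ such that the following holds for every prime $q\in(P,2P]$. For all $\omega\in[\frac12,2]$ outside a set of measure $O_\eps(L^{-c})$, there are at least $h^lL^{-2\eps}$ primes $r\in(R,2R]$ with
\begin{equation}\label{match}
\Big|\frac{\omega a}q-\frac br\Big|\le\frac1{100L^2}\quad\text{for some }1\le a<q,\ 1\le b<r.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=h^l/100$ and $V=h^2$, so that $UV=P/100$ and $VR^2=L^2$. Consider the quadruples of integers
\[
U<u\le2U,\qquad V<v\le2V,\qquad1\le b\le R,\qquad R<r\le2R,\quad r\text{ prime},
\]
and put $a=uv<q$. Their number is $Z\sim UL^2/\log L$. Fix a smooth $\phi\ge0$, supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. Define
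\[
X_\delta(y)=\sum_{u,v,b,r}\frac1\delta\,\phi\Big(\frac1\delta\Big(y-\log\frac{qb}{uvr}\Big)\Big),\qquad
\delta_0=L^{-1/2},\quad\delta_1=\frac1{1000L^2}.
\]
Let $y=\log\omega$. For each $u,v,r$ the number $\omega uvr/q$ lies in $[R/400,R/6]$. As $R\delta_0\ge L^{1/6}$, summing over $b$ first shows that
\begin{equation}\label{coarse}
X_{\delta_0}(y)\gtrsim Z\qquad\text{for all }\omega\in[\tfrac12,2].
\end{equation}

{\bf Step 1. The variance.}
Let $D_1(\tau)=\sum_uu^{i\tau}$, $D_2(\tau)=\sum_{v,b,r}(vbr)^{i\tau}$ and $\hat\phi(\tau)=\int\phi(y)e^{-i\tau y}dy$. Conjugating the sum over $b$ does not change its modulus, so Plancherel's theorem gives
\[
\|X_{\delta_1}-X_{\delta_0}\|_{L^2(\R)}^2=\frac1{2\pi}\int_\R|\hat\phi(\delta_1\tau)-\hat\phi(\delta_0\tau)|^2|D_1(\tau)|^2|D_2(\tau)|^2\,d\tau.
\]

We claim that $|D_1(\tau)|\lesssim UL^{-c_0}$ for $L^{1/4}\le|\tau|\le L^3$, for some $0<c_0\le\frac14$. Note that $U$ is comparable to a fixed positive power of $L$. If $|\tau|\le U$, the Kusmin--Landau inequality gives $D_1(\tau)=O(U/|\tau|)$. Otherwise choose a bounded integer $j\ge2$ with $\lambda=|\tau|U^{-j}\in[U^{-3/2},U^{-1/2}]$. Van der Corput's $j$-th derivative test \cite[Theorem 5.13]{Tit} gives
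\[
|D_1(\tau)|\lesssim U\lambda^{1/(2^j-2)}+U^{1-2^{2-j}}\lambda^{-1/(2^j-2)},
\]
and both terms save a power of $U$. This proves the claim.

For $|\tau|\le L^{1/4}$ the difference $\hat\phi(\delta_1\tau)-\hat\phi(\delta_0\tau)$ is $O(L^{-1/4})$, and for all $\tau$ it is $O((1+|\tau|/L^2)^{-2})$. Consequently
\[
|\hat\phi(\delta_1\tau)-\hat\phi(\delta_0\tau)|\,|D_1(\tau)|\lesssim UL^{-c_0}(1+|\tau|/L^2)^{-1}\qquad(\tau\in\R).
\]
Now $D_2(\tau)=\sum_{n\le4L^2}c_nn^{i\tau}$ with $0\le c_n\lessapprox1$. By the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK}, the integral of $|D_2|^2$ over any interval of length $L^2$ is $\lesssim L^2\sum c_n^2\lessapprox L^4$. Hence
\[
\|X_{\delta_1}-X_{\delta_0}\|_2^2\lessapprox Z^2L^{-2c_0}.
\]
By \eqref{coarse} and Chebyshev's inequality, $X_{\delta_1}(y)\gtrsim Z$ outside a set of $\omega$ of measure $O(L^{-c_0})$. For the remaining $\omega$, at least $c'\delta_1Z\sim h^l/\log L$ quadruples satisfy
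\begin{equation}\label{close}
\Big|y-\log\frac{qb}{ar}\Big|\le\delta_1,
\end{equation}
and \eqref{close} implies \eqref{match}.

{\bf Step 2. Distinct denominators.}
For fixed $a$, the number of $b\le R$ with $(a,b)>L^\eps$ is at most $\sum_{g\mid a,\,g>L^\eps}R/g\lesssim_\eps RL^{-\eps/2}$. Each quadruple satisfies \eqref{close} on a $y$-interval of length $2\delta_1$. By Markov's inequality, after removing a further set of measure $O_\eps(L^{-\eps/2})$, there are $\gtrsim h^l/\log L$ solutions of \eqref{close} with $(a,b)\le L^\eps$.

For fixed $r$, \eqref{close} confines $b/a$ to an interval of length $O(\delta_1R/P)=o(P^{-2})$. As $a\le P$, the rational number $b/a$ is determined. This leaves at most $L^\eps$ pairs $(a,b)$, each with $\lessapprox1$ factorisations $a=uv$. So at least $h^lL^{-2\eps}$ different primes $r$ occur when $L$ is large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:ae}]
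Let $\omega=\gamma_2/\gamma_1$ and fix $\eps>0$. Call a prime $q\in(P,2P]$ good if the conclusion of Lemma \ref{lem:sample} holds for $q$ and $\omega$. By Markov's inequality, at least half of these primes are good unless $\omega$ lies in a set of measure $O_\eps(L^{-c})$. By the Borel--Cantelli lemma, for almost every $\gamma$ at least half are good for all large $L$.

The union of $\cU_q^k$ over the good $q$ has measure $\gtrsim1/\log L$, by Lemma \ref{lem:union} and $P(P/L)^k=1$. Take $x'$ in this union, say $x'\in\cU_q^k$. The union of $\cU_r^l$ over the primes $r$ given by Lemma \ref{lem:sample} has measure $\gtrsim L^{-2\eps}$, again by Lemma \ref{lem:union}. Take $x''$ in this second union, say $x''\in\cU_r^l$. Let $t=a/(\gamma_1q)\in(0,1)$, with $a$ as in \eqref{match}. Then $\gamma_1t=a/q$ and $\gamma_2t=\omega a/q$, so \eqref{major} gives
\[
\prod_{j=1}^{k+l}|S_N(x_j,\beta_jt)|^2\gtrsim N^{k+l}(L/P)^kh^l=N^{k+l}P^{\frac{2l+2}{l+2}}\sim N^{k+l+2s},
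\]
where $(x_1,\dots,x_{k+l})=(x',x'')$.

This time $t$ does not depend on the other $d-k-l$ variables. By Parseval's identity, integrating in each of them contributes a factor $N$. Therefore $\|M_{N,\beta(\gamma)}\|_2^2\gtrsim N^{d+2s-3\eps}$. Letting $\eps\to0$ along a sequence, we obtain
\[
\|M_{N,\beta(\gamma)}\|_p\ge N^{\frac d2+s-o(1)}
\]
for almost every $\gamma$ and all $p\ge2$.

For $p<2$, let $p_1=2d/(d-2s)>2$. Section \ref{sec:upper} gives $\|M_{N,\beta(\gamma)}\|_{p_1}\lessapprox N^{d/2+s}$. H\"older's inequality $\|\cdot\|_2\le\|\cdot\|_p^\theta\|\cdot\|_{p_1}^{1-\theta}$, with the appropriate $\theta\in(0,1)$, extends the lower bound to $p$.

Finally, letting $t\to0$ shows that $M_{N,\beta}\gtrsim N^d$ on $[0,\frac1{100N}]^d$. Hence $\|M_{N,\beta}\|_p\gtrsim N^{d-d/p}$, which completes the proof.
\end{proof}

\end{document}
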